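\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Lar}{\mathsf{L}^{\lambda}_{\mathrm{ar}}}
\newcommand{\where}{\mathrel{\mathsf{where}}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The Decision Problem for Referential Synonymy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two terms are \emph{referentially synonymous}, in the sense of Moschovakis,
if they compute their denotations by the same algorithm. Moschovakis
conjectured that this relation is decidable in the typed $\lambda$-calculus
with acyclic recursion whenever there are finitely many constants. We refute
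the conjecture. One constant suffices, and it may be taken to denote a
primitive recursive functional, or a relation that is first-order definable
from its arguments. We then locate the source of the failure. Over infinite
basic domains, synonymy is shown to be decidable if no constant takes a
function as an argument, or if there is a bound on how often a recursion
variable is used, or if canonical forms contain no $\beta$-redexes. In
particular it is decidable on the whole of two-sorted type theory, for any
finite set of constants of any types.
\end{abstract}

\section{Introduction}

A theory of sense should say when two expressions have the same sense, and
one would like it to say so in a way that can be checked. Frege asked for an
objective criterion of this kind in a letter to Husserl of 1906 (see
\cite[\S4]{M94}). Sameness of \emph{denotation} cannot in general be checked,
since it includes the question whether a given sentence is true. But a
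speaker who knows the words of a language is usually thought to be able to
recognize synonyms without first settling the truths of arithmetic.

Moschovakis~\cite{M94} turned this expectation into a theorem. He took the
sense of a term to be the abstract algorithm that computes its denotation,
and proved that in his Formal Language of Recursion, \textsf{FLR}, identity
of sense is decidable over every structure of finite signature
\cite[Theorem 4.1]{M94} (a gap in the proof is filled in~\cite{Mproof}). The
primitives of the structure need not be computable. All that the decision
procedure has to know about them is a finite list of identities, which plays
the role of a dictionary.

For the analysis of natural language he later introduced the typed
$\lambda$-calculus with acyclic recursion, $\Lar$~\cite{M06}. This language
extends Gallin's~\cite{Ga75} two-sorted type theory $\mathsf{Ty}_2$, and so
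also Montague's~\cite{Mo73} Intensional Logic. Identity of sense in $\Lar$ is
called \emph{referential synonymy}, and Moschovakis conjectured that his
theorem carries over to it (see \cite{M06,HM10}):
\begin{quote}
If the set of constants is finite, then referential synonymy between closed
terms of $\Lar$ is decidable.
\end{quote}
The question matters for the intended applications, in which algorithms are
to serve as objects of belief~\cite{KM08}. In~\cite{M21}, where the
corresponding theorem for first-order recursive programs is presented, it is
still listed as open (footnote 12).

We will show that the conjecture is false. With a single constant, any set of
numbers can be reduced to synonymy under a suitable interpretation. The
constant need not be a complicated object. If it is a certain primitive
recursive functional, synonymy is not even recursively enumerable, and there
is also a first-order definable constant for which synonymy is undecidable.

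The counterexamples have three features. The constant takes a function as an
argument, the same recursion variable is used over and over, and canonical
forms contain $\beta$-redexes. Our second result is that, over infinite basic
domains, \emph{each} of these features is needed: if any one of them is
excluded, synonymy is decidable for every finite set of constants and every
interpretation. Terms of $\mathsf{Ty}_2$ lack the second feature, so the
conjecture holds for the language that Montague grammarians ordinarily use.

The device of a finite dictionary in the positive result is Moschovakis'. The
new ingredient is a lemma that says which values the arguments of a constant
can take simultaneously. It adapts congruence closure (Ackermann~\cite{Ac54},
Nelson and Oppen~\cite{NO80}) to a situation in which some of the terms have
arbitrary prescribed functions as their values. Related decision results, for
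languages without arbitrary higher-type primitives, are due to
Friedman~\cite{Fr75} and to Brown and Smolka~\cite{BS10}.

Section \ref{informal} explains the two results informally and section
\ref{terms} recalls the language. The counterexamples are given in section
\ref{undec}. Sections \ref{nodes} and \ref{realization} analyse the parts of
canonical forms, and section \ref{dec} derives the decision procedures from
this analysis.

\section{Informal Discussion}\label{informal}

Every term of $\Lar$ has a canonical form
\[A_0\where\{p_1:=A_1,\ldots,p_n:=A_n\},\]
in which the computation has been broken up into steps $A_0,\ldots,A_n$, the
\emph{parts} of the term. Two terms are synonymous if their parts can be
matched so that corresponding parts have equal denotations under all
assignments. Synonymy thus reduces to identity of denotation, but only
between parts, and a part contains at most one occurrence of a constant. A
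typical identity to be decided is
\begin{equation}\label{between}
\mathit{between}(x,y,z)=\mathit{between}(x,z,y).
\end{equation}
Up to renaming there are finitely many ways to fill the argument places of
finitely many constants with variables, and a dictionary can list those
identities like (\ref{between}) that hold. This is what makes the conjecture
plausible.

However, $\beta$-conversion does not preserve meaning in $\Lar$, and a part
may contain redexes. Looking up a value $p(x)$ of a recursion variable does
not count as a step, and so
\begin{equation}\label{twice}
\bigl(\lambda y.(\lambda z.c(p,x,z))(p(y))\bigr)(p(x))
\end{equation}
is a single part. It has the denotation of $c(p,x,p(p(x)))$. Further redexes
give $c(p,x,p^n(x))$ for any $n$. Now $c$ is handed the function $p$ together
with both ends of a path of length $n$, and in suitable circumstances it can
recover $n$ from these. There are then infinitely many independent things to
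know about one word, and no finite dictionary can contain them.

To see when this cannot happen, we must know how the values of the arguments
of a constant constrain one another. Some subterms matter because of their
actual values. In (\ref{twice}) this is so for $p(x)$, which is fed to a
function that $c$ can inspect. For other subterms it only matters which of
them are equal. These can be represented by mere names, and the names can
afterwards be supplied with suitable values. We will find that a finite
dictionary suffices as long as the number of subterms of the first kind is
bounded.

\section{Terms and Synonymy}\label{terms}

The material in this section is from~\cite{M06}. \emph{Types} are generated
from the basic types $e$ (entities), $t$ (truth values) and $s$ (states) by
forming $\sigma\to\tau$. Every type can be written as
$\sigma_1\times\cdots\times\sigma_r\to b$, short for
$\sigma_1\to(\cdots\to(\sigma_r\to b))$, with $b$ basic and $r\geq0$. We call
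$r$ its \emph{arity} and the $\sigma_i$ its \emph{argument types}. In each
type there are infinitely many \emph{pure variables} and infinitely many
recursion variables, or \emph{locations}. A \emph{lexicon} is a finite set of
typed constants.

\begin{definition}
The \emph{terms} over a lexicon are given by
\[A::=c\mid x\mid A(A')\mid\lambda u.A\mid
A_0\where\{p_1:=A_1,\ldots,p_n:=A_n\},\]
where $c$ is a constant, $x$ a variable of either kind, $u$ a pure variable,
and the $p_i$ are distinct locations. Application and abstraction are typed
as usual. In the last clause $p_i$ has the type of $A_i$, the whole term has
the type of $A_0$ and binds the $p_i$, and the relation `$p_j$ occurs free in
$A_i$' on $\{1,\ldots,n\}$ must have no cycles.
\end{definition}

\noindent We write $A(B,C)$ for $A(B)(C)$, identify terms that differ only in
their bound variables or in the order of their assignments, and identify
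$A\where\{\,\}$ with $A$. The closed terms without $\mathsf{where}$ are the
closed terms of $\mathsf{Ty}_2$ over the given lexicon.

An \emph{interpretation} consists of non-empty sets $T_e$, $T_t$ and $T_s$,
with $0,1\in T_t$, and of a value in $T_\sigma$ for each constant of type
$\sigma$. Here $T_{\sigma\to\tau}$ is the set of all functions from
$T_\sigma$ to $T_\tau$. Elements of the $T_\sigma$ are called \emph{objects}
and are regarded as tagged with their types. We use the same letter for a
constant and its value. The denotation $\den(A)(g)$ of a term under an
assignment $g$ to the variables of both kinds is defined in the usual way, an
acyclic system being evaluated at its unique solution. We write $\models A=B$
if $\den(A)(g)=\den(B)(g)$ for all $g$.

Some terms have their values without any computation, and some require just
one step.

\begin{definition}
A term is \emph{immediate} if it is a pure variable or has the form
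$\lambda\vec u.p(\vec v)$, where $p$ is a location and $\vec u$ and $\vec v$
are possibly empty sequences of pure variables. The \emph{explicit
irreducible} terms are given by
\[E::=c\mid x\mid E(X)\mid\lambda u.E\qquad(X\mbox{ immediate}).\]
\end{definition}

\noindent The reduction calculus of~\cite{M06} takes each term to a canonical
form, which can also be described directly.

\begin{definition}\label{cfdef}
The \emph{canonical form} $\cf(A)$ is defined by the following recursion, in
which bound variables are taken to be distinct and new locations are fresh.
\begin{enumerate}
\item $\cf(c)=c$ and $\cf(x)=x$.
\item Let $\cf(A)=A_0\where\{\vec p:=\vec A\}$. If $B$ is immediate, then
$\cf(A(B))=A_0(B)\where\{\vec p:=\vec A\}$. If it is not, and
$\cf(B)=B_0\where\{\vec q:=\vec B\}$, then
\[\cf(A(B))=A_0(q_0)\where\{\vec p:=\vec A,\ q_0:=B_0,\ \vec q:=\vec B\}.\]
\item With $\cf(A)$ as before,
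\[\cf(\lambda u.A)=(\lambda u.A_0')\where
\{p_1':=\lambda u.A_1',\ldots,p_n':=\lambda u.A_n'\},\]
where $A_i'$ comes from $A_i$ by replacing each $p_j$ with $p_j'(u)$.
\item If $\cf(A_i)=B_i\where\{\Delta_i\}$ for $0\leq i\leq n$, then the
canonical form of $A_0\where\{p_1:=A_1,\ldots,p_n:=A_n\}$ is
\[B_0\where\{p_1:=B_1,\ldots,p_n:=B_n,\ \Delta_0,\ldots,\Delta_n\}.\]
\end{enumerate}
If $\cf(A)=A_0\where\{p_1:=A_1,\ldots,p_n:=A_n\}$, then $A_0,\ldots,A_n$ are
the \emph{parts} of $A$.
\end{definition}

\noindent Parts are explicit irreducible. Conversely, if all the $E_i$ are
explicit irreducible, then $E_0\where\{\vec p:=\vec E\}$ is its own canonical
form.

Moschovakis defines synonymy as isomorphism of algorithms. His Referential
Synonymy Theorem~\cite{M06} gives the following characterization, which is
all that we need and which we take as our definition.

\begin{definition}\label{syn}
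Closed terms $A$ and $B$ of the same type are \emph{synonymous} in an
interpretation, $A\approx B$, if their canonical forms can be written, after
renaming and reordering of locations, as
\[A_0\where\{p_1:=A_1,\ldots,p_n:=A_n\},\quad
B_0\where\{p_1:=B_1,\ldots,p_n:=B_n\},\]
with $\models A_i=B_i$ for $0\leq i\leq n$.
\end{definition}

\noindent Observe that in $\models A_i=B_i$ the locations range over all
objects of their types. They are not confined to the values that the
recursion gives them.

\section{Undecidability}\label{undec}

We first generalize example (\ref{twice}). Fix locations $p_1,\ldots,p_r$ of
type $e\to e$ and a pure variable $x$ of type $e$. A \emph{word} is a
non-empty string over $\{1,\ldots,r\}$. For functions $f_1,\ldots,f_r$ and a
word $U=i_1\ldots i_n$, let $f_U=f_{i_1}\circ\cdots\circ f_{i_n}$.

\begin{lemma}\label{nest}
Let $E$ be explicit irreducible, let $y$ be a pure variable of type $e$ other
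than $x$, and let $U$ be a word. One can compute an explicit irreducible term
$E[y\leftarrow U]$ such that, for all $g$ and with $f_i=g(p_i)$,
\[\den(E[y\leftarrow U])(g)=\den(E)\bigl(g[f_U(g(x))/y]\bigr).\]
\end{lemma}
\begin{proof}
Define
\begin{align*}
E[y\leftarrow i]&=(\lambda y.E)(p_i(x)),\\
E[y\leftarrow iU]&=\bigl((\lambda y.E)(p_i(y))\bigr)[y\leftarrow U].
\end{align*}
As $p_i(x)$ and $p_i(y)$ are immediate, these terms are explicit irreducible.
The equation is clear for words of length one. The value of
$(\lambda y.E)(p_i(y))$ at $y=a$ is the value of $E$ at $y=f_i(a)$, and this
gives the induction step.
\end{proof}

\noindent The conjecture can now be refuted, in three ways.

\begin{theorem}[Undecidability]\label{main1}
Let $T_e$ be infinite.
\begin{enumerate}
\item Let the lexicon consist of one constant $c$ of type
$(e\to e)\times e\times e\to t$. There are a closed term $B$ and a computable
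sequence of closed terms $A_1,A_2,\ldots$ with the following property. For
every set $S$ of positive integers there is a value of $c$, invariant under
permutations of the entities in its arguments, for which
\[A_n\approx B\Longleftrightarrow n\notin S.\]
\item If $T_e=\mathbb N$, this constant can be interpreted by a primitive
recursive functional in such a way that $\approx$ is not recursively
enumerable.
\item For some $r$, synonymy is undecidable for a lexicon with one constant
$c$ of type $(e\to e)^r\times e\times e\to t$, where $c(\vec f,a,b)$ is the
truth value in $T_e$ of a first-order formula built from $\vec f$, $a$, $b$
and equality.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first two statements take $r=1$, write $p$ for $p_1$, let $1^n$ be
the word of length $n$, and put
\begin{align*}
A_n&=\bigl(\lambda x.(c(p,x,y)[y\leftarrow 1^n])\bigr)
      \where\{p:=\lambda u.u\},\\
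B&=\bigl(\lambda x.c(p,x,x)\bigr)\where\{p:=\lambda u.u\}.
\end{align*}
These terms are closed and in canonical form. By definition \ref{syn} and
lemma \ref{nest},
\begin{equation}\label{crit}
A_n\approx B\Longleftrightarrow
c(f,a,f^n(a))=c(f,a,a)\mbox{ for all $f$ and $a$}.
\end{equation}
Say that $\langle f,a,b\rangle$ \emph{marks} the number $n\geq0$ if
\[f^n(a)=b,\qquad f(b)\neq b,\qquad f(f(b))=f(b).\]
If the triple marks some number, there is only one $n$ with $f^n(a)=b$. For
$f^m(a)=b=f^n(a)$ with $m<n$ would give $b=f^{n-m}(b)=f(b)$. Hence
$\langle f,a,f^n(a)\rangle$ can mark no number other than $n$. It does mark
$n$ if we take distinct entities $a=a_0,a_1,\ldots,a_{n+1}$ and let
$f(a_i)=a_{i+1}$ for $i\leq n$ and $f(a_{n+1})=a_{n+1}$. The entity $a$ can
be chosen freely here.

To prove 1, let $c(f,a,b)$ be $1$ if $\langle f,a,b\rangle$ marks an element
of $S$, and $0$ otherwise. This is invariant under permutations. Since
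$0\notin S$, we always have $c(f,a,a)=0$, while $c(f,a,f^n(a))$ takes the
value $1$ for some $f$ and $a$ just when $n\in S$. Now use (\ref{crit}).

To prove 2, let $c(f,a,b)$ be $1$ if there is an $n$ with $1\leq n\leq a$
such that $\langle f,a,b\rangle$ marks $n$ and the $n$-th Turing machine
halts on empty input within $a$ steps, and let it be $0$ otherwise. This
functional is primitive recursive. Again $c(f,a,a)=0$. As $a$ may be chosen
as large as we like, $c(f,a,f^n(a))$ takes the value $1$ just when the $n$-th
machine halts. So $A_n\approx B$ iff that machine does not halt.

For 3 we use the theorem of Post~\cite{Po47} and Markov~\cite{Ma47} that
there is a finitely presented semigroup $G$ in which equality of words is
undecidable. Let $G$ have generators $1,\ldots,r$ and relations $U_j=V_j$
($1\leq j\leq l$). Let $c(\vec f,a,b)$ be the truth value of
\[a\neq b\ \land\ \forall z\bigwedge_{j}f_{U_j}(z)=f_{V_j}(z).\]
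With $\Delta$ for the assignments
$p_1:=\lambda u.u,\ldots,p_r:=\lambda u.u$, and for words $U$ and $V$, put
\begin{align*}
A_{U,V}&=\bigl(\lambda x.(c(\vec p,y,z)[y\leftarrow U][z\leftarrow V])\bigr)
          \where\{\Delta\},\\
B'&=\bigl(\lambda x.c(\vec p,x,x)\bigr)\where\{\Delta\}.
\end{align*}
The first part of $B'$ denotes the constant function $0$, however the
locations are renamed. So $A_{U,V}\approx B'$ iff
$c(\vec f,f_U(a),f_V(a))=0$ for all $\vec f$ and $a$, that is, iff $f_U=f_V$
for all $\vec f$ that satisfy the relations. This holds if $U=V$ in $G$. If
$U\neq V$ in $G$, adjoin a unit to $G$ and identify the resulting countable
monoid with a subset of $T_e$. Let $f_i$ be left multiplication by $i$ on this
subset and the identity elsewhere. Then the relations hold, but $f_U$ and
$f_V$ differ at the unit. Thus $A_{U,V}\approx B'$ iff $U=V$ in $G$.
\end{proof}

\noindent By the second statement there need not even be an effective
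calculus that derives exactly the true synonymies of a given interpretation.

The proofs of the first and third statements use only that $T_e$ is infinite
and that $T_t$ has two elements. So $e$ and $t$ may be replaced by the types
$s\to e$ and $s\to t$ that are used in rendering English. Note also that no
redex in our terms has a pure variable as its argument. Allowing such redexes
to be contracted therefore makes no difference.

\section{Nodes}\label{nodes}

We turn to the positive results. \emph{From now on $T_e$, $T_t$ and $T_s$ are
assumed to be infinite}, so that every $T_\sigma$ is. The assumption on $T_t$
is met if, following~\cite{M06}, arbitrary entities are admitted as truth
values.

Only the denotations of parts matter in definition \ref{syn}, so that within
a part we may use $\beta\eta$-conversion freely. The next definition
describes the terms that result.

\begin{definition}
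A \emph{node} is a term $\lambda\vec u.h(w_1,\ldots,w_r)$ such that $h$ is a
variable not among the distinct pure variables $\vec u$, the \emph{body}
$h(w_1,\ldots,w_r)$ has basic type, and each $w_i$ is either one of $\vec u$
or a node in which none of $\vec u$ is free. We call $h$ the \emph{head}, the
$\vec u$ the \emph{binders}, and the $w_i$ that are not binders the
\emph{parameters} of the node. For a variable $x$, we let $x^*$ be the node
$\lambda\vec u.x(\vec u)$.

A \emph{simple term} is either a node of basic type or a term
$c(M_1,\ldots,M_r)$ of basic type in which the $M_i$ are nodes. Its \emph{top
nodes} are the term itself in the first case and the $M_i$ in the second. Its
\emph{nodes} are the top nodes, their parameters, the parameters of these,
and so on.
\end{definition}

\noindent A binder may occur several times in the body, or not at all, but it
occurs only as an argument of the head. Nodes that differ only in their bound
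variables are identified, and a node is counted once however often it occurs.

\begin{lemma}\label{simple}
Let $E$ be explicit irreducible and let $\vec y$ be fresh pure variables such
that $E(\vec y)$ has basic type. One can compute a simple term $E^\circ$ with
$\models E(\vec y)=E^\circ$. If $k\geq1$ and no location occurs more than $k$
times in $E$, then no variable is the head of more than $k+1$ nodes of
$E^\circ$.
\end{lemma}
\begin{proof}
Rename the bound variables of $E$ apart. We work through $E$ from the outside
in, keeping a subterm $F$, a substitution $\rho$ of nodes for variables, and a
list $\vec N$ of nodes, such that $(F\rho)(\vec N)$ is $\beta\eta$-equal to
$E(\vec y)$. At the start $F=E$, $\rho(x)=x^*$ for all $x$, and $\vec N$
consists of the $y_i^*$.
\begin{itemize}
\item If $F=F'(X)$, continue with $F'$ and put a node at the front of the
list. If $X$ is a pure variable, this node is $\rho(X)$. If
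$X=\lambda\vec u.p(\vec v)$, expand $X$ to
$\lambda\vec u\,\vec u'.p(\vec v,\vec u')$, with a body of basic type, and
replace each $v_i$ that is not among $\vec u$ by $\rho(v_i)$.
\item If $F=\lambda u.F'$, the list is non-empty, since $E(\vec y)$ has basic
type. Remove its first member, make that member the value of $\rho$ at $u$,
and continue with $F'$.
\item If $F$ is a constant $c$, let $E^\circ=c(\vec N)$.
\item If $F$ is a variable $x$, let $E^\circ$ be the body of $\rho(x)$ with
$\vec N$ substituted for the binders. This is a node of basic type.
\end{itemize}
Apart from $E^\circ$ itself, every node of $E^\circ$ is either $v^*$ for a pure
variable $v$, or was made in the first case from an occurrence of a location,
which is then its head. Each occurrence is treated once. The bound follows.
\end{proof}

\noindent If $E$ and $F$ are parts of the same type and the same $\vec y$ are
used for both, then $\models E=F$ iff $\models E^\circ=F^\circ$. It is
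therefore enough to consider equations between simple terms.

Two nodes with the same head denote portions of one function, and these
portions may overlap. The following notions keep track of this.

\begin{definition}
Let $M=\lambda\vec u.h(\vec w)$ and $N=\lambda\vec v.h(\vec w')$ be nodes with
the same head, written with disjoint binders (also when $M=N$). Take the least
equivalence relation on the binders and parameters of $M$ and $N$ that relates
$w_i$ to $w_i'$ for each $i$. Its classes are the \emph{blocks} of $M$ and
$N$.
\end{definition}

\begin{definition}\label{core}
Let $\NN$ be a finite set of nodes that contains the parameters of its
members. A subset $\RR$ is a \emph{core} of $\NN$ if, for all $R\in\RR$,
\begin{enumerate}
\item for each binder of $R$ there is a member of $\RR$ of the same type;
\item if $N\in\NN$ has the same head as $R$, then every block of $R$ and $N$
that contains a binder of $R$ and a parameter contains a member of $\RR$.
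\end{enumerate}
\end{definition}

\noindent All members of a block have the same type. The first condition is
only a convenience for dealing with binders that do not occur in the body.
The second makes precise the idea of section \ref{informal} that the value of
a term matters if it is fed to a function whose values matter. For instance,
if $\NN$ contains the nodes of $c(p^*,x,p^n(x))$, a core that contains $p^*$
must contain $p^i(x)$ for all $i<n$.

\section{Realization}\label{realization}

Throughout this section $\RR$ is a core of $\NN$, and $X=(X_R)_{R\in\RR}$ is a
family of objects, each $X_R$ of the type of $R$. An assignment $g$
\emph{realizes} $X$ if $\den(R)(g)=X_R$ for all $R\in\RR$. We want to know
when there is such an assignment. We begin by collecting equalities that it
would have to satisfy.

\begin{definition}\label{closure}
Let $\sim$ be the least equivalence relation on the disjoint union of $\NN$
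and the set of objects that is closed under the rules below. Two argument
lists are said to \emph{agree} if in each position they have either the same
binder or nodes related by $\sim$.
\begin{enumerate}
\item[(P)] Nodes $\lambda\vec v.h(\vec w)$ and $\lambda\vec v.h(\vec w')$ in
$\NN$ are \emph{parallel} if $\vec w$ and $\vec w'$ agree. Parallel nodes are
related by $\sim$.
\item[(I)] Let $R=\lambda\vec u.h(\vec w)$ be in $\RR$ and
$N=\lambda\vec v.h(\vec w')$ in $\NN$. Let $\theta$ send each $u_j$ to one of
$\vec v$ or to a member of $\RR$, preserving types. If the list obtained from
$\vec w$ by replacing each $u_j$ with $\theta u_j$ agrees with $\vec w'$, then
$N$ is an \emph{instance} of $R$ by $\theta$. In that case $N$ is related by
$\sim$ to the object
\[\lambda\vec v.X_R(\theta\vec u),\]
where a member $Q$ of $\RR$ among $\theta\vec u$ is read as $X_Q$.
\end{enumerate}
\end{definition}

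\noindent Each $R\in\RR$ is an instance of itself, so that $R\sim X_R$.

\begin{definition}\label{coherent}
Two members of $\RR$ with the same head \emph{meet} if in each of their blocks
all parameters are related by $\sim$. The family $X$ is \emph{coherent} if the
following hold.
\begin{enumerate}
\item No two distinct objects are related by $\sim$.
\item If $R$ and $S$ meet, then $X_R(\vec b)=X_S(\vec b')$ whenever $\vec b$
and $\vec b'$ are values for the binders of $R$ and $S$ such that binders in
the same block have the same value, and binders in a block with some
$Q\in\RR$ have the value $X_Q$.
\end{enumerate}
\end{definition}

\noindent The case $R=S$ is included. It says that $X_R$ does not depend on
binders that are absent from the body of $R$. The main lemma states that
these evident obstacles are the only ones.

\begin{lemma}[Realization Lemma]\label{real}
$X$ is realized by some assignment if and only if it is coherent.
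\end{lemma}
\begin{proof}
Suppose that $g$ realizes $X$. Let each object be its own value. The relation
of having the same value under $g$ is closed under (P) and (I), so it includes
$\sim$. This gives the first condition of coherence. In the situation of the
second condition all members of a block have the same value. The common head
is then applied to the same arguments in $R$ and in $S$, and so
$X_R(\vec b)=X_S(\vec b')$.

Now suppose that $X$ is coherent. Call $N\in\NN$ \emph{fixed} if it is related
by $\sim$ to an object, and \emph{loose} otherwise. Let $|N|$ be that object if
$N$ is fixed, and the $\sim$-class of $N$ if $N$ is loose. These classes will
be called \emph{names} and are kept distinct from all objects. We have
$|M|=|N|$ iff $M\sim N$, and $|R|=X_R$ for $R\in\RR$.

Being parallel is an equivalence relation, and a node parallel to an instance
of $R$ by $\theta$ is itself such an instance. By minimality, any two items
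related by $\sim$ are joined by a chain of links given by (P) or (I). A chain
that starts at a node consists of (P) links until it first reaches an object.
It follows that
\begin{itemize}
\item[(a)] a node is fixed iff it is an instance of a member of $\RR$, and the
object given by (I) is then $|N|$;
\item[(b)] two loose nodes have the same name iff they are parallel.
\end{itemize}

We next arrange that names can be read off from objects. Let $\Sigma$ be the
finite set obtained by closing the types of the members of $\NN$ under
argument types. For each $\sigma=\sigma_1\times\cdots\times\sigma_r\to b$ in
$\Sigma$ choose a list $\vec t^{\,\sigma}$ of \emph{test objects}
$t^\sigma_j\in T_{\sigma_j}$, pairwise distinct and different from all $|N|$.
For $N=\lambda\vec v.h(\vec w)$ in $\NN$, of type $\sigma$, let
\[\pt(N)=\langle h,\vec d\,\rangle,\qquad
d_i=\begin{cases}t^\sigma_j&\mbox{if $w_i$ is the binder $v_j$,}\\
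|w_i|&\mbox{if $w_i$ is a parameter.}\end{cases}\]
By the choice of test objects, two nodes of the same type have the same point
$\pt$ iff they are parallel. To each point of a loose node assign a
\emph{label} $\ell(\pt(N))$, an object of the type of the body of $N$. Choose
the labels pairwise distinct, and different from $a(\vec t^{\,\sigma})$
whenever $a$ is a test object or an object $|M|$, and $\sigma$ is the type of
$a$. (For basic $\sigma$, $a(\vec t^{\,\sigma})$ is $a$.) Only finitely many
values are excluded, so this is possible.

For $\sigma\in\Sigma$ and $a\in T_\sigma$ define
\[\pi(a)=\begin{cases}
|N|&\mbox{if $N$ is loose, of type $\sigma$, and
$a(\vec t^{\,\sigma})=\ell(\pt(N))$,}\\
a&\mbox{if there is no such $N$.}\end{cases}\]
This is well-defined, as two such $N$ have the same point and are parallel.
The map $\pi$ leaves all test objects and all objects $|M|$ unchanged, and if
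$\pi(a)$ is an object then $\pi(a)=a$.

We can now define the assignment. Let $R=\lambda\vec u.h(\vec w)$ be in $\RR$,
and let $\vec b$ be values for $\vec u$. A list $\vec z$ of arguments for $h$
\emph{fits $R$ at $\vec b$} if $z_i=b_j$ whenever $w_i$ is $u_j$, and
$\pi(z_i)=|w_i|$ whenever $w_i$ is a parameter. For each head $h$ of a member
of $\NN$ put
\[g(h)(\vec z)=\begin{cases}
X_R(\vec b)&\mbox{if $\vec z$ fits $R$ at $\vec b$, for some $R\in\RR$ with
head $h$,}\\
\ell(\langle h,\pi\vec z\,\rangle)&\mbox{otherwise, if this label is defined.}
\end{cases}\]
All remaining values are arbitrary.

We must check that the first clause is unambiguous. Let $\vec z$ fit $R$ at
$\vec b$ and $S$ at $\vec b'$. Associate with each binder the image under $\pi$
of its value, and with each parameter $W$ the item $|W|$. The $i$-th arguments
of $R$ and $S$ are both associated with $\pi(z_i)$, so the association is
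constant on blocks. Hence $R$ and $S$ meet. If a block contains a binder and a
parameter, it contains some $Q\in\RR$, by definition \ref{core}. For any such
$Q$, the value $b$ of a binder in the block satisfies $\pi(b)=X_Q$, and so
$b=X_Q$. In a block without parameters, binders that share a position $i$ both
have the value $z_i$, so that all its binders have the same value. The second
condition of coherence now gives $X_R(\vec b)=X_S(\vec b')$.

It remains to prove that, for all $N\in\NN$,
\begin{equation}\label{claim}
\pi(\den(N)(g))=|N|.
\end{equation}
This suffices, since for $R\in\RR$ it yields $\den(R)(g)=X_R$. Let
$N=\lambda\vec v.h(\vec w')$ have type $\sigma$, and assume (\ref{claim}) for
its parameters.
\begin{itemize}
\item $N$ is fixed. By (a), it is an instance of some
$R=\lambda\vec u.h(\vec w)$ by some $\theta$. Give $\vec v$ any values
$\vec a$. Let $\vec z$ be the resulting values of $\vec w'$ under $g$, and
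$\vec b$ those of $\theta\vec u$, with $Q\in\RR$ read as $X_Q$. We claim that
$\vec z$ fits $R$ at $\vec b$. If $w_i$ is a parameter, then
$\pi(z_i)=|w_i'|=|w_i|$. If $w_i=u_j$ and $\theta u_j$ is a binder, then $w_i'$
is that binder and $z_i=b_j$. If $w_i=u_j$ and $\theta u_j=Q\in\RR$, then
$\pi(z_i)=|w_i'|=X_Q$, and so $z_i=X_Q=b_j$. Hence
$g(h)(\vec z)=X_R(\vec b)$. As $\vec a$ was arbitrary, $\den(N)(g)$ is the
object given by (I). This is $|N|$, which $\pi$ leaves unchanged.

\item $N$ is loose. Give $\vec v$ the values $\vec t^{\,\sigma}$ and let
$\vec z$ be the resulting values of $\vec w'$. Then
$\langle h,\pi\vec z\,\rangle=\pt(N)$. Suppose that $\vec z$ fits some
$R=\lambda\vec u.h(\vec w)$ in $\RR$ at some $\vec b$. Associate $\pi(b_j)$
with $u_j$, $t^\sigma_j$ with $v_j$, and $|W|$ with each parameter $W$. As
before, this association is constant on the blocks of $R$ and $N$. So
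parameters in one block are related by $\sim$. Moreover, by the choice of test
objects, a block that contains a binder of $N$ contains no parameter and no
other binder of $N$.

Define $\theta u_j$ as follows. If the block of $u_j$ contains a binder of
$N$, take that binder. If it contains a parameter, take a member of $\RR$ in
the block. In the remaining case $u_j$ does not occur in $\vec w$, and we take
any member of $\RR$ of its type. Definition \ref{core} provides these members.
Then $N$ is an instance of $R$ by $\theta$, contrary to (a).

So $\vec z$ fits no member of $\RR$ with head $h$, and
\[\den(N)(g)(\vec t^{\,\sigma})=g(h)(\vec z)=\ell(\pt(N)).\]
By the definition of $\pi$, this gives (\ref{claim}).\qedhere
\end{itemize}
\end{proof}

\noindent The case of the empty core is worth recording. It is a special case
of the completeness phenomenon found by Friedman~\cite{Fr75}.

\begin{corollary}\label{generic}
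There is an assignment under which distinct members of $\NN$ have distinct
values.
\end{corollary}
\begin{proof}
Take $\RR=\varnothing$. Then $\sim$ is the identity, the empty family is
coherent, and (\ref{claim}) applies.
\end{proof}

\noindent The use of the Realization Lemma lies in the fact that coherence
depends on very little information about $X$. The amount needed is determined
by $\RR$ alone, however large $\NN$ may be.

\begin{definition}
Let $Z_1,\ldots,Z_n$ be distinct variables of types
$\sigma_1,\ldots,\sigma_n$. An \emph{elementary equation} is an equation
$Z_i(\vec\xi)=Z_j(\vec\eta)$ between terms of basic type, in which every
member of $\vec\xi$ and $\vec\eta$ is a variable, either one of the $Z$'s or an
auxiliary one. The \emph{profile} of objects $X_1,\ldots,X_n$ of these types
is the set of elementary equations that hold, with $X_i$ for $Z_i$, for all
values of the auxiliary variables.
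\end{definition}

\noindent We identify equations that differ by a renaming of auxiliary
variables. For given $\sigma_1,\ldots,\sigma_n$ there are then finitely many
elementary equations, and so finitely many profiles.

\begin{proposition}\label{profile}
There is an algorithm which, given $\NN$, an enumeration of $\RR$, and the
profile of $X$, decides whether $X$ is realized by some assignment.
\end{proposition}
\begin{proof}
The only objects that $\sim$ can relate to anything other than themselves are
those given by the finitely many expressions $\lambda\vec v.X_R(\theta\vec u)$
of rule (I). Two such expressions of the same type give the same object iff
their bodies are equal for all $\vec v$, and this is an elementary equation.
With the help of the profile we can thus compute $\sim$, by applying the rules
until nothing changes, and check the first condition of coherence. If it
holds, all members of $\RR$ in one block of two nodes that meet have the same
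value in $X$. The second condition then consists of one elementary equation
for each pair that meets. Now apply lemma \ref{real}.
\end{proof}

\section{Decidability}\label{dec}

Fix a lexicon and an interpretation with infinite basic domains. Let $\Theta$
be the least set of types that contains the basic types and the argument types
of the constants, and is closed under argument types. It is finite. Let
$a\geq1$ bound the arities of the constants and of the types in $\Theta$.

\begin{definition}
A \emph{frame} for an equation $F=G$ between simple terms is a pair
$\langle\NN,\RR\rangle$ as in definition \ref{core}, such that the core $\RR$
contains the top nodes of $F$ and $G$ and all its members have types in
$\Theta$. The \emph{width} of the frame is the number of elements of $\RR$.
\end{definition}

\noindent As long as the width is bounded, a finite dictionary is available.

\begin{lemma}[Dictionary Lemma]\label{dict}
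For each $m$ there is an algorithm which, given an equation $F=G$ between
simple terms and a frame for it of width at most $m$, decides whether
$\models F=G$.
\end{lemma}
\begin{proof}
An \emph{entry} consists of types $\sigma_1,\ldots,\sigma_n\in\Theta$ with
$n\leq m$, a set $P$ of elementary equations in variables $Z_1,\ldots,Z_n$ of
these types, and two terms $F'$ and $G'$ of the same basic type, each of the
form $Z_i$ or $c(Z_{i_1},\ldots,Z_{i_r})$. There are finitely many entries.
Call an entry \emph{negative} if there are objects $X_1,\ldots,X_n$ with
profile $P$ at which $F'$ and $G'$ have different values. The finite list of
negative entries is built into the algorithm.

Given $F=G$ and a frame, enumerate the core as $R_1,\ldots,R_n$, and obtain
$F'$ and $G'$ from $F$ and $G$ by writing $Z_i$ for each top node $R_i$. The
equation fails iff $F'$ and $G'$ differ at some family $X$ that is realized by
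an assignment. Whether $X$ is realized depends only on its profile. So the
equation fails iff there is a negative entry, with these types and these $F'$
and $G'$, whose set $P$ is accepted by the algorithm of proposition
\ref{profile}.
\end{proof}

\noindent As in~\cite{M94}, the dictionary depends on the interpretation and
is not claimed to be computable from it. Some such dependence is unavoidable,
since two constants are synonymous just when they have the same value.

Frames of small width are supplied by the next lemma.

\begin{lemma}\label{width}
For each equation $F=G$ between simple terms one can compute a frame with the
following properties.
\begin{enumerate}
\item If all top nodes have basic type, its width is at most $2a+|\Theta|$.
\item If no variable is the head of more than $m\geq1$ of the nodes of $F$ and
$G$, its width is at most $(2a+|\Theta|)(am+1)^{|\Theta|}$.
\end{enumerate}
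\end{lemma}
\begin{proof}
Take a fresh variable $z_\sigma$ for each $\sigma\in\Theta$, and let $\NN$
consist of the nodes of $F$ and $G$ and the $z_\sigma^*$. Start $\RR$ with the
top nodes and the $z_\sigma^*$. These are at most $2a+|\Theta|$ nodes, with
types in $\Theta$. Now treat each member $R$ of $\RR$ once, including members
added on the way. For each $N\in\NN$ with the same head as $R$, and each block
of $R$ and $N$ that contains a binder of $R$ and a parameter, add one
parameter from that block to $\RR$. The type of such a parameter is an
argument type of the type of $R$. So the result is a frame.

Nodes of basic type have no binders and cause no additions, and neither do the
$z_\sigma^*$. This proves 1. Under the hypothesis of 2, each member causes at
most $am$ additions. Since types get smaller with each generation of
additions, there are at most $|\Theta|$ generations, and the bound follows.
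\end{proof}

\noindent We can now name the three restrictions that were announced in the
introduction.

\begin{definition}
A lexicon is \emph{first-order} if all argument types of its constants are
basic. For $k\geq1$, a term is \emph{$k$-bounded} if, once its bound locations
have been renamed apart, no location occurs in it more than $k$ times, not
counting occurrences to the left of `$:=$'. A term is \emph{flat} if none of
its parts has a subterm of the form $(\lambda u.E)(X)$.
\end{definition}

\begin{theorem}[Decidability]\label{main2}
Fix a lexicon and any interpretation of it with infinite basic domains.
Synonymy is decidable
\begin{enumerate}
\item between all closed terms, if the lexicon is first-order;
\item between closed $k$-bounded terms, for each $k$;
\item between closed flat terms.
\end{enumerate}
\end{theorem}
\begin{proof}
Canonical forms are computable, and there are finitely many ways to match the
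locations of two of them. So it suffices to decide the equations $F=G$ between
simple terms that lemma \ref{simple} associates with pairs of parts. By lemma
\ref{dict} this can be done for any class of such equations on which the
frames of lemma \ref{width} have bounded width.

In case 1 all top nodes have basic type, and the first statement of lemma
\ref{width} applies.

For case 2, inspect definition \ref{cfdef}. No clause duplicates a subterm.
The second introduces a location $q_0$ that is used once, and the third
replaces each occurrence of $p_j$ with one occurrence of $p_j'$. Hence the
canonical form of a $k$-bounded term is $k$-bounded. By lemma \ref{simple} no
variable heads more than $2k+2$ nodes of $F$ and $G$, and the second statement
of lemma \ref{width} applies.

For case 3, call a node \emph{shallow} if it is $v^*$ for a pure variable $v$,
or if its head is a location and all its parameters are of that form. A part
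without redexes has the form $\lambda\vec u.H(X_1,\ldots,X_r)$, with $H$ a
constant or a variable and the $X_i$ immediate. The procedure of lemma
\ref{simple} turns it into a constant or a variable applied to shallow nodes.
If $F$ and $G$ both begin with a variable, their top nodes have basic type. If
both begin with a constant, no variable heads more than $2a$ of their nodes.
Lemma \ref{width} deals with both possibilities.

By symmetry we are left with $F=c(M_1,\ldots,M_n)$ and $G=h(N_1,\ldots,N_r)$,
where $h$ is a variable and the $M_j$ and $N_i$ are shallow. Say that a node
\emph{covers} $G$ if $G$ results from its body by substituting nodes for the
binders. If some $M_j$ covers $G$, then all but at most $a$ of the distinct
$N_i$ are of the form $v^*$ with $v$ pure. No variable then heads more than
$2a+1$ nodes, and lemma \ref{width} applies once more. We finish by showing
that the equation fails if no $M_j$ covers $G$. It is enough to change the
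value of $G$ without changing that of any $M_j$.
\begin{itemize}
\item Let $h$ be pure. No $M_j$ is $h^*$, since $h^*$ covers $G$. Assign
constant functions to all locations. Then the values of the $M_j$ do not
depend on $h$, while $G$ can be given any value by assigning a constant
function to $h$.
\item Let $h$ be a location. By corollary \ref{generic}, choose $g$ so that
distinct nodes of $F$ and $G$ have distinct values. Let $\vec z$ be the values
of $\vec N$, and alter $g(h)$ at $\vec z$ only. This does not affect the
parameters of shallow nodes. So a shallow node of $F$ or $G$ can change its
value only if its head is $h$ and its argument list takes the values $\vec z$
for some values of its binders. By the choice of $g$, it then covers $G$. No
$M_j$ does so. Nor does any $N_i$ with head $h$. For the $i$-th argument of
$N_i$ has the same type as $N_i$, and so is not a binder of $N_i$; it is
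therefore some $v^*$ with $v$ pure, which differs from $N_i$. Thus the values
of all $M_j$ and $N_i$ stay the same, and that of $G$ changes.\qedhere
\end{itemize}
\end{proof}

\noindent The second case covers all terms in which the recursion construct is
not written explicitly, whatever redexes they contain.

\begin{corollary}
For any lexicon and any interpretation with infinite basic domains,
referential synonymy between closed terms of $\mathsf{Ty}_2$ is decidable.
\end{corollary}
\begin{proof}
Such terms contain no locations, and so are $1$-bounded.
\end{proof}

\noindent By Gallin's translation~\cite{Ga75}, followed by abstraction over
the variable for the current state, the same holds for the closed expressions
of Montague's Intensional Logic over a finite set of constants. Here
connectives, quantifiers and equality signs, at the types at which they are
used, are counted among the constants.

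\section{Conclusion}

Referential synonymy in $\Lar$ is not decidable in general, even for a lexicon
of one word with a computable meaning. A single part of a canonical form can
apply a recursion variable any number of times and then pass both the variable
and the result to a constant. Facts about this constant that no finite
dictionary contains thereby become facts about synonymy.

Over infinite basic domains, all three ingredients of this construction are
indispensable. Someone who regards decidability as a requirement on a theory
of sense can accordingly keep Moschovakis' definition, and constants of all
types, provided that either redexes in parts or the unlimited reuse of
locations is given up. Ordinary type theory meets the second demand as it
stands.

Two questions have been left aside. Our positive results use fresh values in
every basic type, and we have not treated interpretations in which some basic
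domain is finite. And while first-order lexicons are always decidable and one
constant with an argument of type $e\to e$ may not be, we have not determined
exactly which higher types of constants are safe for unrestricted terms. The
types of generalized quantifiers would be the natural next case.

\begin{thebibliography}{99}
\small
\bibitem{Ac54} W.~Ackermann. \emph{Solvable Cases of the Decision Problem}.
North-Holland, Amsterdam, 1954.

\bibitem{BS10} C.~E. Brown and G.~Smolka. Analytic tableaux for simple type
theory and its first-order fragment. \emph{Logical Methods in Computer
Science}, 6(2), 2010.

\bibitem{Fr75} H.~Friedman. Equality between functionals. In R.~Parikh,
editor, \emph{Logic Colloquium}, Lecture Notes in Mathematics 453, pages
22--37. Springer, 1975.

\bibitem{Ga75} D.~Gallin. \emph{Intensional and Higher-Order Modal Logic}.
North-Holland, Amsterdam, 1975.

\bibitem{HM10} F.~Hamm and Y.~N. Moschovakis. A logic of meaning and synonymy.
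Lectures at ESSLLI, Copenhagen, 2010.

\bibitem{KM08} E.~Kalyvianaki and Y.~N. Moschovakis. Two aspects of situated
meaning. In F.~Hamm and S.~Kepser, editors, \emph{Logics for Linguistic
Structures}. Mouton de Gruyter, 2008.

\bibitem{Ma47} A.~A. Markov. On the impossibility of certain algorithms in the
theory of associative systems. \emph{Doklady Akademii Nauk SSSR}, 55, 1947.

\bibitem{Mo73} R.~Montague. The proper treatment of quantification in ordinary
English. In J.~Hintikka, J.~Moravcsik, and P.~Suppes, editors,
\emph{Approaches to Natural Language}, pages 221--242. Reidel, 1973.

\bibitem{M94} Y.~N. Moschovakis. Sense and denotation as algorithm and value.
In J.~Oikkonen and J.~V\"a\"an\"anen, editors, \emph{Logic Colloquium '90},
Lecture Notes in Logic 2, pages 210--249. Springer, 1994.

\bibitem{Mproof} Y.~N. Moschovakis. Detailed proof of Theorem 4.1 in
\emph{Sense and denotation as algorithm and value}. Note posted on the
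author's web page, UCLA.

\bibitem{M06} Y.~N. Moschovakis. A logical calculus of meaning and synonymy.
\emph{Linguistics and Philosophy}, 29:27--89, 2006.

\bibitem{M21} Y.~N. Moschovakis. Elementary recursive algorithms.
arXiv:2108.03574, 2021.

\bibitem{NO80} G.~Nelson and D.~C. Oppen. Fast decision procedures based on
congruence closure. \emph{Journal of the ACM}, 27:356--364, 1980.

\bibitem{Po47} E.~L. Post. Recursive unsolvability of a problem of Thue.
\emph{The Journal of Symbolic Logic}, 12:1--11, 1947.
\end{thebibliography}

\end{document}
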